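# A short proof of the Geroldinger–Zhong realization theorem for systems of sets of lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geroldinger and Zhong proved that every additively closed family of finite sets satisfying the obvious necessary conditions is the system of sets of lengths of a Krull monoid. They also determined when the monoid can be taken finitely generated. We give an elementary proof of the full theorem from two short lemmas. The first reads off all factorizations in the monoid generated by the slices of a box. The second is a subsequence argument that replaces the Structure Theorem for Sets of Lengths.

## 1. Introduction

### Definitions

Monoids are commutative and cancellative, and are written additively. A monoid is *reduced* if $0$ is its only invertible element. An *atom* of a reduced monoid $H$ is a nonzero element that is not a sum of two nonzero elements. A *factorization* of $a\in H$ is a finite multiset of atoms with sum $a$, and its *length* is its cardinality.

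Let $\mathsf L(a)$ be the set of lengths of the factorizations of $a$, so that $\mathsf L(0)=\{0\}$. The *system of sets of lengths* of $H$ is
$$\mathcal L(H)=\{\mathsf L(a):a\in H\}.$$
For an arbitrary monoid, lengths are computed in the reduced monoid $H/H^\times$, where $H^\times$ is the group of invertible elements.

A reduced monoid is a *Krull monoid* if it is isomorphic to $\Gamma\cap\mathbb N_0^{(P)}$ for a subgroup $\Gamma$ of a free abelian group $\mathbb Z^{(P)}$. In other words, it has a divisor homomorphism into a free abelian monoid. This is one of the standard equivalent definitions [4, Theorem 2.4.8].

For $L,L'\subseteq\mathbb N_0$, we write $L+L'$ for the sumset and $nL$ for the $n$-fold sumset, with $0L=\{0\}$. A member $L$ of a family $\mathcal L^*$ is *indecomposable* if $L=L_1+L_2$ with $L_1,L_2\in\mathcal L^*$ forces $L_1=\{0\}$ or $L_2=\{0\}$.

### The theorem

**Theorem** (Geroldinger–Zhong [5, Theorem 1.1]). *Let $\mathcal L^*$ be a family of finite nonempty subsets of $\mathbb N_0$ such that*

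- *(a) $\{0\},\{1\}\in\mathcal L^*$, and all other members of $\mathcal L^*$ lie in $\mathbb N_{\ge2}$;*
- *(b) $L_1+L_2\in\mathcal L^*$ whenever $L_1,L_2\in\mathcal L^*$.*

*Then $\mathcal L^*=\mathcal L(H)$ for some Krull monoid $H$. Moreover, the following are equivalent.*

1. *$\mathcal L^*$ has only finitely many indecomposable members.*
2. *$\mathcal L^*=\mathcal L(H^*)$ for some finitely generated Krull monoid $H^*$.*
3. *$\mathcal L^*=\mathcal L(H^*)$ for some finitely generated monoid $H^*$.*

Nonemptiness is implicit in [5]. It is necessary because every element of a Krull monoid has a factorization.

### Previous work

The only earlier proof of the theorem that I know is the original one, which has two parts.

The first part [5, Proposition 3.1] builds a monoid for each single set $L$ by induction on $|L|$. Each step verifies root closure, a unique factorization property, and a description of all factorizations. The Krull property then follows from the theorem that finitely generated root-closed monoids are Krull.

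The second part [5, Proposition 3.3] gives the implication (3)⇒(1). It rests on the Structure Theorem for Sets of Lengths [4, Theorem 4.4.11]. It also uses the finiteness of the set of distances, the finite generation of the monoid of relations, Dickson's lemma, and a computation with almost arithmetical multiprogressions.

The second part has relatives in integer programming. Extending work of Adams, Hoşten, Loustaunau and Miller [1], Maclagan [7, Section 3] showed that a nonnegative integer matrix has only finitely many "atomic fibers". This implies Lemma 2 below for submonoids of $\mathbb N_0^d$. She deduced it from her theorem that antichains of monomial ideals are finite. That theorem is proved by primary decomposition in [7], and by a minimal bad sequence argument with induction on the dimension in [2].

Klein [6] proved a related quantitative result using the Steinitz lemma and convex geometry; see also [3]. The idea of seeking a common subsum in an intersection of integer cones appears in his proof.

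### What is new

The contribution is the proof of each of the two parts.

- **Lemma 1** gives a concrete model of the monoids of [5], as monoids of functions on a box. In this model the Krull property holds by definition, and one formula lists all factorizations. No induction or root-closure argument is needed.
- **Lemma 2** is proved by one extremal choice of a sequence. Its only input is that a sequence in $\mathbb N_0$ has a constant or a strictly increasing subsequence. It uses no structure theory of sets of lengths, no monomial ideals and no convexity, and it allows torsion in the group of differences.

The proof of the theorem, in Sections 2–4, uses none of the results just discussed. Section 5 derives the consequence for Dedekind domains. As in [5], that step uses Claborn's realization theorem.

## 2. The slices of a box

For $L=\{2,3\}$, the monoid below consists of the nonnegative integer $2\times3$ matrices of the form $(\alpha_i+\beta_j)$. The all-ones matrix is the sum of its two rows and also the sum of its three columns.

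**Lemma 1.** *Let $L$ be $\{1\}$ or a finite nonempty subset of $\mathbb N_{\ge2}$. There is a reduced finitely generated Krull monoid $H_L$ with*
$$\mathcal L(H_L)=\{\,y+nL: y,n\in\mathbb N_0\,\}.$$

*Proof.* Write $L=\{k_1,\dots,k_r\}$ and let
$$P_L=\{1,\dots,k_1\}\times\dots\times\{1,\dots,k_r\}.$$
For $1\le i\le r$ and $1\le j\le k_i$, let $u_{ij}$ be the indicator function of the slice $\{x\in P_L:x_i=j\}$. Let $\Gamma_L\subseteq\mathbb Z^{P_L}$ be the group generated by the $u_{ij}$, and put
$$H_L=\Gamma_L\cap\mathbb N_0^{P_L}.$$
This is a reduced Krull monoid. If $L=\{1\}$, then $H_L=\mathbb N_0$ and we are done. So assume that all $k_i\ge2$.

An integer array $(c_{ij})$ *represents* the function $f=\sum c_{ij}u_{ij}$, that is,
$$f(x)=c_{1,x_1}+\dots+c_{r,x_r}.$$
The coordinates of $x$ vary independently, which has two consequences.

- We have $\min f=\sum_i\min_j c_{ij}$.
- The arrays representing $f$ are exactly the arrays $(c_{ij}+t_i)$ with $t_i\in\mathbb Z$ and $\sum_i t_i=0$. Indeed, varying $x_i$ alone shows that $f$ determines the differences within row $i$.

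Fix $f\in H_L$ and let $n=\min f\ge0$. Take an array representing $f$, subtract from each row its minimum, and call the result $(g_{ij})$. Every row of $(g_{ij})$ has minimum $0$. By the two observations, the nonnegative arrays representing $f$ are therefore exactly
$$(g_{ij}+n_i),\qquad n_1,\dots,n_r\in\mathbb N_0,\quad n_1+\dots+n_r=n. \tag{A}$$

There is at least one such array, so the $u_{ij}$ generate $H_L$. If $n=0$, there is exactly one. This applies to $f=u_{ij}$ because $k_i\ge2$, so no $u_{ij}$ is a sum of two or more generators. Hence the atoms of $H_L$ are precisely the $u_{ij}$, and (A) lists the factorizations of $f$.

Put $y=\sum g_{ij}$. The factorization (A) has length $y+\sum_i n_ik_i$, so
$$\mathsf L(f)=y+nL.$$
Every pair $(y,n)$ occurs: take $f=y\,u_{11}+n\sum_j u_{1j}$. ∎

## 3. Almost all elements split

Say that an element $a$ of a reduced monoid $H$ *splits* if
$$a=b+c\quad\text{and}\quad\mathsf L(a)=\mathsf L(b)+\mathsf L(c)\qquad\text{for some } b,c\in H\setminus\{0\}.$$

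**Lemma 2.** *In a reduced finitely generated monoid $H$, all but finitely many elements split.*

*Proof.* Let $U$ be a minimal finite generating set of $H$. Since $H$ is reduced and cancellative, $U$ is the set of atoms. For $S\subseteq U$, let $\langle S\rangle$ be the submonoid generated by $S$. Differences are taken in the group of differences of $H$. We first observe:

> **(B)** If $a\in H$ does not split, and $b\notin\{0,a\}$ is an element of this group, then some factorization of $a$ has no subsum equal to $b$.

Otherwise, every factorization of $a$ (and there is at least one) consists of a factorization of $b$ together with one of $c=a-b$. Then $b,c\in H\setminus\{0\}$ and $\mathsf L(a)\subseteq\mathsf L(b)+\mathsf L(c)$. The reverse inclusion always holds, so $a$ splits. This proves (B).

Now suppose that infinitely many elements do not split. Say that $S\subseteq U$ *carries* an infinite sequence $(a_n)$ if $a_{n+1}-a_n\in\langle S\rangle$ for all $n$. Among all infinite sequences of distinct non-splitting elements, choose one, $(a_n)_{n\ge1}$, that is carried by the largest number of subsets of $U$. A set that carries a sequence also carries its subsequences, so maximality gives:

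> **(C)** Every set that carries an infinite subsequence of $(a_n)$ carries $(a_n)$ itself.

Put $b=a_2-a_1\ne0$. For every $n$ with $a_n\ne b$, use (B) to choose a factorization
$$a_n=\sum_{u\in U}z_n(u)\,u$$
with no subsum equal to $b$. Passing to a subsequence once for each $u\in U$, we find an infinite set $N$ of such indices along which each $z_n(u)$ is either constant or strictly increasing. Let $S$ be the set of those $u$ for which it is strictly increasing.

Then $S$ carries $(a_n)_{n\in N}$. By (C) it carries the whole sequence, so
$$b=a_2-a_1=\sum_{u\in S}w(u)\,u\qquad\text{with } w(u)\in\mathbb N_0.$$
For large $n\in N$ we have $z_n(u)\ge w(u)$ for all $u\in S$. The chosen factorization of $a_n$ then has a subsum equal to $b$, a contradiction. ∎

## 4. Proof of the theorem

Let $\mathcal I$ be the set of indecomposable members of $\mathcal L^*$ other than $\{0\}$. By induction on its maximum, every member of $\mathcal L^*$ is a finite, possibly empty, sum of members of $\mathcal I$. Put
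$$H=\bigoplus_{L\in\mathcal I}H_L=\Gamma\cap\mathbb N_0^{(P)},\qquad\text{where}\quad P=\bigsqcup_{L\in\mathcal I}P_L,\quad \Gamma=\bigoplus_{L\in\mathcal I}\Gamma_L .$$
This is a Krull monoid. Its atoms are the atoms of the summands, so the set of lengths of an element is the sum of the sets of lengths of its components.

By Lemma 1, $\mathcal L(H)$ consists of the sets
$$\sum_{L\in\mathcal I}\bigl(y_L\{1\}+n_LL\bigr),\qquad y_L,n_L\in\mathbb N_0\ \text{ almost all zero}.$$
These sets lie in $\mathcal L^*$ by (a) and (b). Taking all $y_L=0$ already gives every member of $\mathcal L^*$. Hence $\mathcal L(H)=\mathcal L^*$.

If $\mathcal I$ is finite, then $H$ is finitely generated. This proves (1)⇒(2), and (2)⇒(3) is trivial.

Assume (3). Factoring out the invertible elements, we may assume that $H^*$ is reduced. If $a\in H^*$ splits, then $\mathsf L(a)$ is a sum of two members of $\mathcal L^*$ different from $\{0\}$. So every indecomposable member of $\mathcal L^*$ is the set of lengths of a non-splitting element. By Lemma 2 there are only finitely many such elements, which proves (1). ∎

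**Remark.** The indicator function of a point $x\in P_L$ is the pointwise minimum of $u_{1,x_1},\dots,u_{r,x_r}$. So the inclusion $H\subseteq\mathbb N_0^{(P)}$ is in fact a divisor theory, whose prime divisors are the points of the boxes. This also verifies directly the definition of a Krull monoid used in [5].

## 5. Dedekind domains

For completeness we deduce [5, Corollary 1.2], by the same route as in [5]. For a Dedekind domain $D$, let $\mathcal L(D)$ be the system of sets of lengths of the multiplicative monoid $D\setminus\{0\}$. Let $G_D$ be the set of ideal classes that contain a nonzero prime ideal. We use the following classical result.

**Claborn's realization theorem** [4, Theorem 3.7.8]. *If a nonempty subset $G_0$ of an abelian group $G$ generates $G$ as a monoid, then there are a Dedekind domain $D$ and an isomorphism from $G$ onto the class group of $D$ that maps $G_0$ onto $G_D$.*

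**Corollary.** *Let $\mathcal L^*$ be as in the theorem. Then $\mathcal L^*=\mathcal L(D)$ for some Dedekind domain $D$. One can choose $D$ with $G_D$ finite if and only if $\mathcal L^*$ has only finitely many indecomposable members.*

*Proof.* For a map $\varphi$ from a set $Q$ to an abelian group $G$, let $B(\varphi)$ be the monoid of finite multisets over $Q$ whose $\varphi$-values sum to zero. Write $B(G_0)$ when $\varphi$ is the inclusion of a subset $G_0\subseteq G$.

A factorization in $B(\varphi)$ is a partition into minimal nonempty zero-sum multisets. So the set of lengths of an element depends only on its multiset of $\varphi$-values, and every element of $B(\varphi(Q))$ is such a multiset of values. This gives the standard transfer principle
$$\mathcal L(B(\varphi))=\mathcal L\bigl(B(\varphi(Q))\bigr).$$
In a Dedekind domain $D$, unique factorization of ideals identifies $(D\setminus\{0\})/D^\times$ with $B(\varphi)$, where $\varphi$ sends each nonzero prime ideal to its class. Thus $\mathcal L(D)=\mathcal L(B(G_D))$.

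Now take $H$, $P$ and $\Gamma$ from Section 4. Let $\varphi:P\to G=\mathbb Z^{(P)}/\Gamma$ be the natural map, so that $H=B(\varphi)$. The set $G_0=\varphi(P)$ generates $G$ as a group, and it is nonempty because $\{1\}\in\mathcal I$. The constant function $1$ on $P_L$ lies in $\Gamma_L$, so $\sum_{p\in P_L}\varphi(p)=0$. Hence each $-\varphi(p)$ lies in the monoid generated by $G_0$, and $G_0$ generates $G$ as a monoid.

Claborn's theorem now gives a Dedekind domain $D$ with
$$\mathcal L(D)=\mathcal L(B(G_0))=\mathcal L(H)=\mathcal L^*.$$
If $\mathcal I$ is finite, then so are $P$, $G_0$ and $G_D$.

Conversely, suppose that $\mathcal L(D)=\mathcal L^*$ with $G_D$ finite. The atoms of $B(G_D)$ generate it and are pairwise incomparable in $\mathbb N_0^{G_D}$. There are only finitely many of them, since every infinite sequence in $\mathbb N_0^{G_D}$ has a coordinatewise nondecreasing subsequence (Dickson's lemma). Apply (3)⇒(1) to $B(G_D)$. ∎

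## References

1. W. W. Adams, S. Hoşten, P. Loustaunau and J. L. Miller, *SAGBI and SAGBI-Gröbner bases over principal ideal domains*, J. Symbolic Comput. 27 (1999).
2. M. Aschenbrenner and W. Y. Pong, *Orderings of monomial ideals*, Fund. Math. 181 (2004); arXiv:math/0305384.
3. J. Cslovjecsek, F. Eisenbrand, M. Pilipczuk, M. Venzin and R. Weismantel, *Efficient sequential and parallel algorithms for multistage stochastic integer programming using proximity*, arXiv:2012.11742.
4. A. Geroldinger and F. Halter-Koch, *Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory*, Pure and Applied Mathematics 278, Chapman & Hall/CRC, 2006.
5. A. Geroldinger and Q. Zhong, *A realization result for systems of sets of lengths*, arXiv:2008.08820.
6. K.-M. Klein, *About the complexity of two-stage stochastic IPs*, arXiv:1901.01135.
7. D. Maclagan, *Antichains of monomial ideals are finite*, Proc. Amer. Math. Soc. 129 (2001); arXiv:math/9909168.
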